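\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ed}{\stackrel{\text{def}}{=}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\KL}[2]{D(#1\|#2)}
\newcommand{\orb}{r^{\mathrm{orb}}}
\newcommand{\nat}{r^{\mathrm{nat}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{Competitive Distribution Estimation under Arbitrary Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orlitsky and Suresh showed that a discrete distribution can be estimated, uniformly in the alphabet size, almost as well as by an oracle that knows it up to a permutation. They asked how much an oracle can know before this fails. We answer the question for all oracles defined by a symmetry. For an arbitrary family of finite permutation groups, we consider one oracle that knows the distribution up to the group, and another that knows it exactly but must respect the symmetries of the sample.

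We prove a dichotomy. Either the KL regret against both oracles tends to zero with the sample size $n$, or against both it is at least $(1-o(1))\log n$ for infinitely many $n$. It tends to zero exactly when fixing any $m$ symbols leaves $O(m)$ orbits, and equivalently, when every group contains a hierarchy of alternating groups of bounded depth and width. A recursive Good-Turing estimator is then competitive.

We also list the possible rates. For unbounded alphabets, a vanishing regret against the second oracle is $n^{-1/(s+1)+o(1)}$ or $(\log\cdots\log n)^{-1/s+o(1)}$, where the groups determine the integer $s$ and the number of logarithms. The regret against the first oracle lies between this rate and its square. For bigrams, the regret against the second oracle is $(\log n)^{-1+o(1)}$ if words are relabeled separately in each context, and $(1+o(1))\log n$ if the vocabulary is relabeled once.
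\end{abstract}

\section{Introduction}
\subsection{Background}
An estimator $q$ maps a sample $X^n=X_1,\ldots,X_n$, drawn independently from an unknown distribution $p$ over a finite alphabet $\cX$, to a distribution $q_{X^n}$. Its expected KL loss, and the min-max loss of a collection $P$ of distributions, are
\[
r_n(q,p)\ed\EE\,\KL{p}{q_{X^n}},
\qquad
r_n(P)\ed\min_q\max_{p\in P}r_n(q,p).
\]
Logarithms are natural. For the collection $\Delta_k$ of all distributions over $k$ symbols, Paninski~\cite{Paninski} proved that
\begin{equation}\label{eq:paninski}
r_n(\Delta_k)=(1+o(1))\log\frac kn\qquad\text{as }k/n\to\infty.
\end{equation}
Hence no estimator has small loss on large alphabets. Orlitsky and Suresh~\cite{OS} showed that an estimator can nevertheless have small \emph{regret}. One estimator comes within $\tilde O(1/\sqrt n)$, for every $k$ and $p$, of an oracle that is told the multiset of probabilities. They arrived at this oracle by asking how much information an oracle can be given while the regret stays low.

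Their oracle treats the symbols as having no structure, whereas most large alphabets have some. A bigram is a pair of words, a labeled example has a feature and a label, and species are grouped into genera. An oracle that is told only the multiset of bigram probabilities cannot use the fact that two bigrams share a word, though practical language models rely on it. On a structured alphabet one would like to compete with the stronger oracle that knows $p$ up to the permutations \emph{preserving the structure}. We determine for which structures this is possible, and at what rate.

\subsection{Prior work}
Comparison with a permutation-invariant oracle goes back to Robbins~\cite{Robbins}. For distribution estimation in KL loss, \cite{OS} obtained the $\tilde O(1/\sqrt n)$ bound from a refinement~\cite{AJOS} of the Good-Turing estimator~\cite{Good}. They showed that the bound also holds, and is tight, against the best natural estimator. For the permutation oracle, \cite{OSnips} gave a lower bound of order $\min(k/n,n^{-2/3})$ up to logarithmic factors. Han, Niles-Weed, Shen, and Wu~\cite{HNSW} matched it under Poisson sampling, up to a power of $\log(nk)$. Related guarantees for $\ell_1$ loss and for individual distributions appear in~\cite{VV,HO}. All these results concern the full symmetric group.

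For structured alphabets, Falahatgar, Ohannessian, Orlitsky, and Pichapati~\cite{FOOP} proposed a competitive theory of $N$-gram smoothing and introduced a contextual Good-Turing estimator. Wu, Weinstein, and Blei~\cite{WWB} developed empirical Bayes methods for other symmetries, such as those of arrays. We know of no earlier criterion for when a symmetry admits uniformly vanishing regret.

Our group-theoretic step has a counterpart for infinite groups. Lachlan~\cite{Lachlan} and Bodor~\cite{Bodor} described the automorphism groups of $\omega$-categorical monadically stable structures through iterated direct and wreath products. Braunfeld~\cite{Braunfeld} showed that among stable $\omega$-categorical structures, these are the ones with subexponentially many orbits on $n$-sets. The logarithms of his orbit counts involve the same powers and iterated logarithms as our rates. We need a statement about finite groups that is uniform in the alphabet, and we prove it directly. The proof draws on ideas behind Babai's unaffected stabilizer lemma~\cite{BabaiGI}, the splitting of alternating groups in~\cite{BLS}, and Bochert's commutator argument, see~\cite{DM}.

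\section{Competitive formulation}
\subsection{Background}
A \emph{symmetry} of $\cX$ is a group $G$ of permutations of $\cX$, known to the estimator. It acts on distributions by $(gp)(gx)=p(x)$, and similarly on other functions of the symbols.

If $H$ acts on $B$ and $K$ acts on $[t]=\{1,\ldots,t\}$, the wreath product $H\wr K$ acts on $[t]\times B$. It applies a separate element of $H$ in each \emph{row} $\{i\}\times B$ and then permutes the rows by an element of $K$. Iterating gives the \emph{tree group}
\[
W(s;t_1,\ldots,t_h)\ed\Sym(s)\wr\Sym(t_1)\wr\cdots\wr\Sym(t_h).
\]
This is the automorphism group of a rooted tree with branching numbers $t_h,\ldots,t_1,s$ from the root down, acting on the leaves.

\begin{Example}\label{ex:grams}
Let the symbols be $h$-grams over a vocabulary of $k$ words, so that $\cX=[k]^h$. Under \emph{vocabulary relabeling}, one permutation of $[k]$ is applied to all $h$ positions. Under \emph{context relabeling}, the permutation applied to a word may depend on the words before it. The first group is a copy of $\Sym(k)$, and the second is $W(1;k,\ldots,k)$.
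\end{Example}

\subsection{Competing with partial information}
The first oracle is told the orbit $Gp=\{gp:g\in G\}$ and incurs the loss $r_n(Gp)$. The regret of not knowing the orbit is
\[
\orb_n(G)\ed\min_q\max_p\bigl(r_n(q,p)-r_n(Gp)\bigr).
\]
This is the competitive regret of~\cite{OS} for the partition of the simplex into $G$-orbits. The trivial group gives the min-max loss, and $\Sym(\cX)$ gives the permutation oracle.

\subsection{Competing with natural estimators}
Let $y$ be the \emph{count vector} of the sample, so that $x$ appears $y(x)$ times. We call the orbits of $\{g\in G:gy=y\}$ on $\cX$ the \emph{classes} of the sample. An estimator is \emph{natural} if it is constant on every class. For $\Sym(\cX)$, a class consists of all symbols with a given count, as in~\cite{OS}.

The second oracle knows $p$ but must be natural. For a partition $\Pi$ of $\cX$, let $p_\Pi$ be $p$ averaged within each part. It minimizes $\KL pq$ among distributions $q$ constant on the parts, so the oracle uses $p_\Pi$ with $\Pi$ the partition into classes. Writing $\bar p_y$ for this distribution, the regret is
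\[
\nat_n(G)\ed\min_q\max_p\bigl(r_n(q,p)-\EE\,\KL p{\bar p_y}\bigr).
\]
Passing to a subgroup shrinks the orbit $Gp$ and refines the classes, so it can only increase both regrets.

Uniformity in the alphabet is expressed by a nonempty \emph{family} $\cG$ of groups, each on its own finite alphabet. We let $\orb_n(\cG)$ and $\nat_n(\cG)$ be the suprema of the regrets over $G\in\cG$.

\subsection{Hierarchical symmetries}
The results involve three notions. First, write $G_{(F)}$ for the subgroup fixing every symbol of $F$, and let
\[
c_G(m)\ed\max_{|F|\le m}\ \#\{\text{orbits of $G_{(F)}$ on $\cX$}\},
\qquad
c_\cG(m)\ed\sup_{G\in\cG}c_G(m).
\]
For symmetric groups $c_\cG(m)=m+1$. For bigrams, $c_\cG(m)$ is linear under context relabeling and quadratic under vocabulary relabeling.

Second, a \emph{nested group} is a direct product, acting on a disjoint union, of a trivial group and of zero or more factors $H_j\wr\Alt(t_j)$, where $t_j\ge5$ and $H_j$ is itself nested. The trivial factor may be absent. The \emph{shape} of the trivial group on $s$ symbols is $(0,s)$. Otherwise, if $H_j$ has shape $(h_j,s_j)$, the shape is the largest pair $(h_j+1,s_j)$. Pairs are ordered lexicographically, and the first coordinate of the shape is the \emph{depth}. The \emph{width} is at most $w$ if at every stage of the recursion, the trivial factor has at most $w$ symbols and there are at most $w$ other factors. The $t_j$ are unrestricted.

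Third, a family \emph{reaches} $(h,s)$ if for every $b$, one of its groups acts on some invariant subset as a subgroup of a tree group $W(s;t_1,\ldots,t_h)$ with all $t_j\ge b$. The \emph{type} of the family is the largest pair it reaches. The type exists whenever $c_\cG(1)$ is finite. Indeed, reaching $(h,s)$ forces $c_\cG(1)\ge h+1$, and reaching $(h,s)$ for infinitely many $s$ implies reaching $(h+1,1)$.

\begin{Example}\label{ex:type}
Context relabeling of $h$-grams, over all vocabulary sizes, reaches $(h,1)$ and has $c_\cG(1)=h+1$. Reaching any larger pair would force $c_\cG(1)\ge h+2$, so the type is $(h,1)$.
\end{Example}

Section~\ref{sec:results} presents the results and Section~\ref{sec:proofs} proves them.

\section{Results}\label{sec:results}
In Theorem~\ref{thm:main} we prove that for every family $\cG$ of finite permutation groups, the following are equivalent.
\begin{itemize}
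\item[(a)] Both $\orb_n(\cG)$ and $\nat_n(\cG)$ tend to $0$.
\item[(b)] $\limsup_{n\to\infty}\orb_n(\cG)/\log n<1$.
\item[(c)] $c_\cG(m)=O(m)$.
\item[(d)] There are $h$ and $w$ such that every $G\in\cG$ contains a nested group, on the same alphabet, of depth at most $h$ and width at most $w$.
\end{itemize}
Thus no family has a regret that tends to a positive constant, or that grows as $\log\log n$ or $\frac12\log n$. Condition (c) is a test that does not mention probability. Condition (d) says that every symmetry with vanishing regret contains a bounded hierarchy of interchangeable parts. In particular, a family of primitive groups has vanishing regret if and only if its members of large degree are symmetric or alternating. Among primitive symmetries, the oracle of~\cite{OS} is therefore essentially the only one that can be matched.

When the conditions hold, the type $(h,s)$ determines the rate. If $h=0$, the alphabets are bounded and both regrets are $O(1/n)$. Otherwise let $\log^{(j)}$ denote the $j$-fold iterated logarithm, and define
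\[
\rho_{h,s}(n)\ed
\begin{cases}
n^{-1/(s+1)}&\text{for }h=1,\\
(\log^{(h-1)}n)^{-1/s}&\text{for }h\ge2.
\end{cases}
\]
In Theorem~\ref{thm:rates} we prove that as $n\to\infty$,
\begin{equation}\label{eq:rates}
\nat_n(\cG)=\rho_{h,s}(n)^{1+o(1)}
\qquad\text{and}\qquad
\Omega\bigl(\rho_{h,s}(n)^2\bigr)\le\orb_n(\cG)\le\nat_n(\cG).
\end{equation}
Symmetric groups have type $(1,1)$, which is the case studied in~\cite{OS}.

For the symmetries of Example~\ref{ex:grams}, with unrestricted vocabulary size, Equation~\eqref{eq:rates} and Theorem~\ref{thm:bigram} give the following regrets.
\[
\begin{array}{l|l}
\text{symmetry}&\nat_n\\ \hline
\text{single words}&n^{-1/2+o(1)}\\
\text{bigrams, context relabeling}&(\log n)^{-1+o(1)}\\
\text{trigrams, context relabeling}&(\log\log n)^{-1+o(1)}\\
\text{bigrams, vocabulary relabeling}&(1+o(1))\log n
\end{array}
\]
The last line also holds for $\orb_n$, so the constant $1$ in (b) cannot be raised. We do not determine the exact exponent of $\orb_n$, which~\eqref{eq:rates} locates within a factor of two.

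\section{Proofs}\label{sec:proofs}
We first bound the regrets from below by a mutual information, and deduce that (b) makes $c_\cG$ subquadratic. We then show that a subquadratic $c_\cG$ forces nested subgroups. Finally, we construct an estimator for nested groups.

\subsection{Relation between regret and mutual information}
Let $\theta$ be a random index with finitely many values. Given $\theta$, draw $\xi_1,\xi_2,\ldots$ independently from a distribution $p_\theta$. Let $g$ be an independent uniform element of $G$, and put $X_i=g\xi_i$. The \emph{pattern} $\Psi_n$ is the $G$-orbit of the sequence $\xi^n$. We write $\Ent$ for entropy. The inequality $\nat_n\ge\orb_n$ below follows by the argument that~\cite{OS} gave for symmetric groups.

\begin{Lemma}\label{lem:info}
For $0\le m\le n$,
\begin{gather}
\EE\,r_n(Gp_\theta)=I(g;X_{n+1}\mid X^n,\theta)\le\frac{\Ent(g\mid X^m,\theta)}{n-m+1},\label{eq:oracle}\\
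\nat_n(G)\ge\orb_n(G)\ge I(\theta;X_{n+1}\mid X^n)=I(\theta;\Psi_{n+1})-I(\theta;\Psi_n).\label{eq:info}
\end{gather}
\end{Lemma}
\begin{proof}
Fix $\theta$. The Bayes estimator for uniform $g$ is the conditional distribution of $X_{n+1}$ given $X^n$, taken to be uniform on samples of probability zero. It depends only on the counts and commutes with $G$. Hence it is natural and has the same loss on all of $Gp_\theta$, so it is min-max for $Gp_\theta$. This proves the equality in~\eqref{eq:oracle} and the first inequality in~\eqref{eq:info}.

By exchangeability, $I(g;X_{j+1}\mid X^j,\theta)$ is nonincreasing in $j$. Its sum over $m\le j\le n$ is at most $\Ent(g\mid X^m,\theta)$, which completes~\eqref{eq:oracle}.

The loss of any estimator, averaged over the distributions $gp_\theta$, is at least $I(\theta,g;X_{n+1}\mid X^n)$. Subtracting the oracle's average loss leaves $I(\theta;X_{n+1}\mid X^n)$. Finally, given $\theta$ and $\Psi_n$, the sequence $X^n$ is uniform over its orbit, so $I(\theta;X^n)=I(\theta;\Psi_n)$.
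\end{proof}

Call $c_\cG$ \emph{subquadratic} if there are $C,\eta>0$ with $c_\cG(m)\le Cm^{2-\eta}$ for all $m\ge1$. When this fails, a few frequent symbols can serve as coordinates for many rare ones. Only the oracle knows which of the rare ones are in the support.

\begin{Lemma}\label{lem:log}
If $c_\cG$ is not subquadratic, then $\limsup_n\orb_n(\cG)/\log n\ge1$.
\end{Lemma}
\begin{proof}
Fix $0<\eta<1$. For infinitely many $m$, there are $G\in\cG$, a set $F$ of $m$ symbols, and a set $Z$ of $d=\lceil m^{2-\eta}\rceil$ other symbols that lie in distinct $G_{(F)}$-orbits. Let
\[
\alpha=1/\log m,\qquad n=\lceil m\log^3m\rceil,\qquad M=\lceil n\log m\rceil.
\]
Let $\theta$ consist of $M$ independent uniform elements $\theta_1,\ldots,\theta_M$ of $Z$. A draw from $p_\theta$ is uniform over $F$ with probability $\alpha$, and otherwise is $\theta_j$ for a uniform index $j$.

Each of the first $n$ draws uses a new index with probability at least $(1-\alpha)(1-n/M)$. Conditioning on the indices gives $\Ent(\xi^n)\ge(1-o(1))n\log d$. Since $\Ent(\xi^n\mid\theta)\le n\log(m+M)$,
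\[
I(\theta;\xi^n)\ge(1-\eta-o(1))\,n\log n.
\]

To describe $\xi^n$ given $\Psi_n$, record the first position of each symbol of $F$, or its absence. If all of them appear, this determines $\xi^n$: two candidates differ by an element of $G_{(F)}$, and the symbols of $F\cup Z$ lie in distinct orbits of that group. Therefore
\[
\Ent(\xi^n\mid\Psi_n)\le m\log(n+1)+me^{-\alpha n/m}\,n\log(m+d)=o(n),
\]
and $I(\theta;\Psi_n)\ge(1-\eta-o(1))n\log n$.

For $n_0=\lceil n/\log n\rceil$ we have $I(\theta;\Psi_{n_0})\le n_0\log(m+d)=O(n)$. Summing~\eqref{eq:info} over $n_0\le j<n$ yields such a $j$ with $\orb_j(G)\ge(1-\eta-o(1))\log n$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Relation between regret and type}
A coloring of the leaves is \emph{rigid} if no nonidentity element of the tree group preserves it. With enough samples, an oracle that knows a rigid coloring can nearly undo the relabeling.

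\begin{Lemma}\label{lem:rigid}
There are absolute constants $\beta,\gamma>0$ with the following property. Suppose that $W=W(s;t_1,\ldots,t_h)$ has $k\ge2$ leaves and a rigid coloring $\chi$ with values in $[Q]$. Let $G$ act on an invariant subset as a subgroup of $W(s;T_1,\ldots,T_h)$, where $T_j\ge t_j$. Then
\[
\orb_n(G)\ge\frac{\gamma k}n\ \text{ if }n\ge\beta kQ^2,
\qquad
\nat_n(G)\ge\frac{\gamma k}{n\log(n/k)}-\frac1{2n}\ \text{ if }n\ge\beta kQ.
\]
\end{Lemma}
\begin{proof}
By monotonicity, we may take $G$ to be the product of $W(s;T_1,\ldots,T_h)$ and the symmetric group of the remaining symbols. Identify the leaves of $W$ with the leaf set $Z$ of a subtree. Two sequences in $Z$ are $G$-equivalent if and only if they are $W$-equivalent. Both conditions say that corresponding pairs of entries have their lowest common ancestors at the same level.

\emph{The first bound.} We use distributions supported on $Z$. The last expression in~\eqref{eq:info} is then the same for $G$ and $W$, so we compute it for $W$. Let
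\[
\Sigma=\sum_{x\in Z}(Q+\chi(x))\in[kQ,2kQ],\qquad\delta^2=\frac{kQ^2}{16n}\le\frac1{16}.
\]
Form $\lfloor k/2\rfloor$ disjoint pairs of leaves, and let $\theta$ assign an independent uniform sign to each. Put $p_\theta(x)=(Q+\chi(x)\pm\delta)/\Sigma$, with opposite signs within a pair and no perturbation on an unpaired leaf. All probabilities lie between $Q/\Sigma$ and $3Q/\Sigma$.

Flipping one sign changes the distribution of $\xi^n$ by KL divergence at most $8n\delta^2/(Q\Sigma)\le1/2$. It changes $\sqrt{p_\theta}$ on that pair by at least $\delta/\sqrt{3Q\Sigma}\ge1/\sqrt{96n}$. As $\KL pq\ge\|\sqrt p-\sqrt q\|_2^2$, Assouad's lemma~\cite{Tsybakov} bounds the Bayes loss by
\[
I(\theta,g;X_{n+1}\mid X^n)\ge I(\theta;\xi_{n+1}\mid\xi^n)\ge\gamma_0k/n,
\]
where $\gamma_0>0$ does not depend on $\beta$.

Next let $y$ be the count vector of $X^m$, where $m=\lceil n/2\rceil$. Given $g$ and $\theta$, the variable $\Sigma y(x)/m-Q$ has mean within $1/4$ of $(g\chi)(x)$ and variance at most $3Q\Sigma/m\le12/\beta$. Rounding it estimates $(g\chi)(x)$ with an integer error of mean square $O(1/\beta)$. Such an error has entropy at most $\epsilon(\beta)$, where $\epsilon(\beta)\to0$ as $\beta\to\infty$. By rigidity $g\chi$ determines $g$, so $\Ent(g\mid X^m,\theta)\le k\epsilon(\beta)$. Equation~\eqref{eq:oracle} gives
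\[
I(\theta;X_{n+1}\mid X^n)\ge(\gamma_0-2\epsilon(\beta))k/n,
\]
and we take $\beta$ large.

\emph{The second bound.} By convexity, averaging an estimator over $G$ and over the orderings of the sample does not increase its worst-case regret. We may therefore assume it is natural. Its regret is then the expected KL divergence between the true and estimated probabilities of the classes.

Draw $p$ uniformly from the simplex over $Z$. The count vector $y$ is uniform over its $\binom{n+k-1}{k-1}$ possible values. Let $d(y)$ be the number of orbits on $Z$ of the stabilizer of $y$ in $W$. It equals the number of classes meeting $Z$. Given $y$, the probabilities of these classes are Dirichlet, with parameters $a_i\ge1$ of sum $a=n+k$. The digamma function satisfies $\frac1{3u}\le\psi(u+1)-\log u\le\frac1{2u}$ for $u\ge1$. Hence the least posterior expected divergence is
\[
\sum_i\frac{a_i}a\bigl(\psi(a_i+1)-\log a_i\bigr)-\bigl(\psi(a+1)-\log a\bigr)\ge\frac{d(y)/3-1/2}{n+k}.
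\]

It remains to show that $d(y)$ is usually large. Every subgroup $K$ of a tree group has the same orbits as a single element of the tree group. This is clear for $\Sym(s)$. In $W'\wr\Sym(t)$, treat each $K$-orbit of rows separately, and identify its rows with the first one using elements of $K$. Shift these rows cyclically. On returning to the first row, apply an element of $W'$ that has the same orbits there as the stabilizer of that row in $K$.

Thus subgroups of $W$ have at most $|W|$ different orbit partitions. Also $|W|\le Q^k$, since the translates of $\chi$ are distinct. For $d\ge1$, at most $\binom{n+d-1}{d-1}$ count vectors are constant on the parts of a given partition with at most $d$ parts. With $d=\lfloor k/\log(n/k)\rfloor$ and $\beta\ge e^2$,
\[
\Pr(d(y)\le d)\le Q^k\prod_{j=d}^{k-1}\frac j{n+j}\le\Bigl(\frac{Qk}n\Bigr)^k\Bigl(\frac nk\Bigr)^d\le e^{-k}.
\]
Therefore $\EE\,d(y)\ge k/(2\log(n/k))$, as required.
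\end{proof}

We now supply rigid colorings by the standard count for wreath products, see~\cite{Chan}.

\begin{Lemma}\label{lem:lower}
If $\cG$ reaches $(h,s)$ with $h\ge1$, then $\nat_n(\cG)\ge\rho_{h,s}(n)^{1+o(1)}$ and $\orb_n(\cG)=\Omega(\rho_{h,s}(n)^2)$.
\end{Lemma}
\begin{proof}
Let $Q=s\lceil(2t_1)^{1/s}\rceil$, and suppose that $2^{t_j}\ge2t_{j+1}$ for $j<h$. The group $\Sym(s)$ has $\binom Qs\ge2t_1$ inequivalent rigid colorings. If a row has $2t_j$ of them, then giving $t_j$ rows distinct ones produces $\binom{2t_j}{t_j}\ge2^{t_j}$ inequivalent rigid colorings at the next level. By induction, $W(s;t_1,\ldots,t_h)$ has a rigid coloring with $Q$ colors.

For $h\ge2$, set $t_{h-1}=\lceil\log_2(2n)\rceil$ and $t_j=\lceil\log_2(2t_{j+1})\rceil$ for $j<h-1$. For every $h\ge1$ and $a\in\{1,2\}$, let $t_h$ be the largest integer for which $n\ge\beta kQ^a$. Then $k/n=\Theta(Q^{-a})$, where
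\[
Q=\Theta\bigl(n^{1/(s+a)}\bigr)\ \text{ for }h=1,
\qquad
Q=\Theta\bigl((\log^{(h-1)}n)^{1/s}\bigr)\ \text{ for }h\ge2.
\]
Lemma~\ref{lem:rigid} gives $\nat_n(\cG)=\Omega(1/(Q\log Q))$ with $a=1$, and $\orb_n(\cG)=\Omega(Q^{-2})$ with $a=2$.
\end{proof}

\subsection{Relation between \texorpdfstring{$c_\cG$}{orbit counts} and nested groups}
A \emph{block} is a nonempty subset of an orbit whose translates are equal or disjoint. These translates form a \emph{block system}. If $\Delta'$ is a maximal proper block inside a block $\Delta$, the stabilizer of $\Delta$ permutes the translates of $\Delta'$ inside $\Delta$ primitively. We call the resulting primitive group a \emph{section}. It is \emph{giant} if it contains the alternating group of its degree.

We use the following facts, of which the last three are elementary, see~\cite{DM}.
\begin{itemize}
\item[(F1)] In a primitive group of degree $d$ that is not giant, some set of $O(\sqrt d\log d)$ points is fixed pointwise only by the identity (Babai~\cite{Babai81,Babai82}).
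\item[(F2)] For $t>6$, the group $\Alt(t)$ is simple and its automorphisms are induced by $\Sym(t)$. Hence two surjections onto $\Alt(t)$ with the same kernel differ by a relabeling of $[t]$.
\item[(F3)] If a homomorphism maps a group and several of its normal subgroups onto $\Alt(t)$, where $t\ge5$, it maps their intersection onto $\Alt(t)$. This follows from $[K_1,K_2]\le K_1\cap K_2$.
\item[(F4)] A transitive group generated by $3$-cycles is alternating.
\end{itemize}

\begin{Lemma}\label{lem:sections}
If $c_K(m)\le Cm^{2-\eta}$ for all $m\ge1$, then every section of $K$ of degree above some $b=b(C,\eta)$ is giant.
\end{Lemma}
\begin{proof}
For a section of degree $d$ that is not giant, fix one symbol in each of the $O(\sqrt d\log d)$ blocks given by (F1). The stabilizer preserves all $d$ blocks, so $d\le c_K(O(\sqrt d\log d))$. This bounds $d$.
\end{proof}

\begin{Lemma}\label{lem:factor}
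Let $\Omega$ be an orbit of $K$ on which all sections of degree above $b$ are giant. Let $\phi:K\to\Alt(t)$ be a surjection with $t>\max(b,6)$. Either $\phi(K_{(\Omega)})=\Alt(t)$, or there is a map $\pi:\Omega\to[t]$ that is \emph{equivariant}, meaning that $\pi(gx)=\phi(g)\pi(x)$.
\end{Lemma}
\begin{proof}
Normal subgroups of $K$ have trivial or full image. Suppose $\phi(K_{(\Omega)})$ is trivial. In a maximal chain of block systems from $\{\Omega\}$ to the singletons, there are consecutive systems whose kernels $R\ge R'$ satisfy $\phi(R)=\Alt(t)$ and $\phi(R')=1$.

For each block $\Delta$ of the coarser system, take the kernel of the action of $R$ on the finer blocks inside $\Delta$. These kernels intersect in $R'$, so by (F3) one of them has trivial image. For this $\Delta$, the group $\Alt(t)$ is a quotient of a normal subgroup of the section. The section thus has degree at least $t$ and is giant. Its only normal subgroup with a nonabelian simple quotient is its alternating group, so its degree is exactly $t$.

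Let $\Delta'$ be a finer block inside $\Delta$. By (F2), $\phi$ maps the stabilizer of $\Delta'$ in $R$ onto the stabilizer of a point $i\in[t]$. The stabilizer of $\Delta'$ in $K$ normalizes its stabilizer in $R$, so its image also fixes $i$. For $x\in\Delta'$, the map $\pi(gx)=\phi(g)i$ is therefore well defined and equivariant.
\end{proof}

The next lemma is the main step. It is stated for a normal subgroup so that it can be proved by induction.

\begin{Lemma}\label{lem:key}
Let $G_1,G_2,\ldots$ satisfy $c_{G_\nu}(m)\le Cm^{2-\eta}$ for all $\nu$ and $m\ge1$, and let $N_\nu\trianglelefteq G_\nu$ have a bounded number of orbits. There are a pair $(h,s)$ and a subsequence along which
\begin{itemize}
\item $N_\nu$ contains a nested group of shape $(h,s)$ and bounded width, and
\item $G_\nu$ acts on an invariant subset as a subgroup of $W(s;T_1,\ldots,T_h)$, with all $T_j\to\infty$.
\end{itemize}
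\end{Lemma}
\begin{proof}
We use induction on $\sup_\nu c_{G_\nu}(1)$. We omit $\nu$, take it to be large, and pass to subsequences freely. ``Bounded'' means bounded independently of $\nu$. Since $c_K\le[G:K]\,c_G$, Lemma~\ref{lem:sections} applies to subgroups $K$ of bounded index.

\emph{Step 1: alternating actions on the orbits.}
A block containing $x$ is a union of orbits of the stabilizer of $x$, so $G$ has boundedly many block systems. We may assume that in each system, the number of blocks is constant or tends to infinity. Let $G^1$ be the kernel of the action on all systems of the first kind. It has bounded index.

Every subgroup of $G^1$ of bounded index has the same orbits as $G^1$. Indeed, it contains a normal subgroup of $G$ of bounded index. The orbits of that normal subgroup form systems of the first kind, so $G^1$ preserves each of them.

In each $G^1$-orbit $\Omega$ with more than one symbol, choose a system of maximal proper $G^1$-blocks. Its size $t_\Omega$ tends to infinity, because the stabilizer of a block has index $t_\Omega$ and is not transitive on $\Omega$. By Lemma~\ref{lem:sections}, the action of $G^1$ on this system is giant. Take $G^0\le G^1$ that is normal in $G$, has bounded index, and acts by even permutations on all chosen systems. It has the same orbits as $G^1$, and acts on the chosen blocks of $\Omega$ through a surjection $\phi_\Omega:G^0\to\Alt(t_\Omega)$.

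\emph{Step 2: the chosen blocks are unique.}
Let $\pi':\Omega\to[t']$ be equivariant for a surjection $\phi':G^0\to\Alt(t')$, where $t'\to\infty$. We claim that its fibers are the chosen blocks.

If $\ker\phi'\ne\ker\phi_\Omega$, then $\phi'(\ker\phi_\Omega)=\Alt(t')$, so every fiber meets every chosen block. If the kernels agree, relabel so that $\phi'=\phi_\Omega$. The pairs $(i,j)$ for which block $i$ meets fiber $j$ form one orbit of $\Alt(t')$. Either this is the diagonal, which proves the claim, or it consists of all pairs with $i\ne j$. So if the claim fails, fixing one symbol in each of $m$ blocks and $m$ fibers leaves at least $m(m-1)$ orbits. For a large constant $m$, this contradicts the bound on $c_{G^0}(2m)$.

As $G$ normalizes $G^0$, the claim shows that $G$ permutes the chosen blocks. Merge chosen blocks that have the same stabilizer in $G^0$, and call the resulting sets \emph{units}. Then $G$ permutes the units.

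Group the orbits $\Omega$ according to $\ker\phi_\Omega$, and let $Y$ be the union of one such collection. There are boundedly many sets $Y$, and they cover all symbols except the boundedly many fixed points of $G^0$. By (F2), $Y$ is a union of units $B_1,\ldots,B_t$, which $G^0$ permutes through a surjection $\phi$ onto $\Alt(t)$. We now work with one $Y$. For $J\subseteq[t]$, write $\Alt(J)$ for the even permutations supported on $J$.

\emph{Step 3: elements of small support.}
Three kinds of subgroups have large images under $\phi$.

First, $N\cap G^0$ is normal in $G^0$ and has boundedly many orbits. It cannot preserve all $t$ units, so it maps onto $\Alt(t)$.

Second, $G^0_{(\cX\setminus Y)}$ maps onto $\Alt(t)$. By Step 2, no orbit outside $Y$ has a $\phi$-equivariant map to $[t]$, so Lemma~\ref{lem:factor} and (F3) apply.

Third, $G^0_{(B_i)}$ maps onto $\Alt([t]\setminus\{i\})$. To see this, apply Lemma~\ref{lem:factor} to the stabilizer of $B_i$ in $G^0$ and each of its orbits $\Omega\cap B_i$. Its sections there are sections of $G^0$. Suppose an equivariant map sent $x\in\Omega\cap B_i$ to some $j\ne i$. Then $gx\mapsto\phi(g)j$, for $g\in G^0$, would be a well-defined equivariant map on $\Omega$ that is not constant on $\Omega\cap B_i$. Step 2 excludes this, and (F3) gives the assertion.

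Now let $|J|=5$. Intersect $\phi^{-1}(\Alt(J))$ with $N$, with $G^0_{(\cX\setminus Y)}$, and with each $G^0_{(B_i)}$ for $i\notin J$. Each intersection is normal in $\phi^{-1}(\Alt(J))$ and maps onto $\Alt(J)$. By (F3), every element of $\Alt(J)$ is induced by an element of $N\cap G^0$ that fixes all symbols outside $\bigcup_{j\in J}B_j$.

\emph{Step 4: permuting the units.}
For $2\le i\le t$, let $J_i=\{1,i,i+1,i+2,i+3\}$, with the last four indices taken cyclically in $\{2,\ldots,t\}$. By Step 3, choose $g_i\in N\cap G^0$ supported on the units of $J_i$, with $g_iB_1=B_i$. Let $g_1$ be the identity. Identify $Y$ with $[t]\times B_1$ by writing $(i,x)$ for $g_ix$.

Suppose $J_i\cap J_j=\{1\}$. Let $\tau$ exchange $(1,x)$ with $(i,x)$ for every $x$, and fix all other symbols. Since $\tau$ agrees with $g_i$ on the support of $g_j$,
\[
g_ig_jg_i^{-1}g_j^{-1}=\tau\cdot g_j\tau g_j^{-1}.
\]
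The second factor exchanges $(j,x)$ with $(i,x)$. The product therefore cycles rows $1,i,j$ and leaves the second coordinate unchanged. Every $i$ has such a partner $j$, for example $i+4$. By (F4), $N\cap G^0$ contains the copy $A$ of $\Alt(t)$ that permutes the first coordinate of $Y$ and fixes all symbols outside $Y$.

\emph{Step 5: acting on a single unit.}
Let $R=\ker\phi$, so that $G^0=RA$. An element $u\in R$ acts on the rows by permutations $u_1,\ldots,u_t$ of $B_1$, and conjugation by $A$ permutes these coordinates. Hence the group
\[
L_0\ed\{u_i:u\in R,\ u_l=1\}
\]
is the same for all pairs $i\ne l$. It is normalized by every coordinate of every element of $R$.

Given $u\in R$ and $i\ne j$, some $A$-conjugate $u'$ has $u'_i=u_j$ and $u'_l=u_l$ for a third index $l$. Considering $uu'^{-1}$ shows that $u_iu_j^{-1}\in L_0$. Thus $u_1,\ldots,u_t$ all permute the orbits $O$ of $L_0$ in the same way, and $G^0$ permutes the columns $[t]\times O$. Fixing $m$ symbols in distinct rows and distinct columns leaves at least $m^2$ orbits. Since $t\to\infty$, the number of columns must be bounded. So $L_0$ has boundedly many orbits.

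Take $v\in L_0$ and $u\in R$ with $u_1=v$ and $u_2=1$. For a suitable $3$-cycle $a\in A$ on rows $1,2,3$, the commutator $uau^{-1}a^{-1}$ acts as $v$ on row $1$. It lies in $N\cap R$ and fixes all symbols outside these three rows. In the same way, any $v'\in L_0$ is realized using rows $1,4,5$. The commutator of the two elements acts as $[v,v']$ on row $1$ and fixes every other symbol. Together with $A$, this shows that
\begin{equation}\label{eq:contains}
N\ge[L_0,L_0]\wr\Alt(t),
\end{equation}
where the wreath product fixes all symbols outside $Y$.

\emph{Step 6: induction.}
Let $L$ be the group induced on $B_1$ by its stabilizer in $G$. This stabilizer permutes $B_2,\ldots,B_t$ and normalizes $R$. It therefore permutes the groups $R_{(B_l)}$ with $l\ne1$, each of which induces $L_0$ on $B_1$. Hence $L_0\trianglelefteq L$.

An element of $G$ that fixes a symbol of $B_1$ preserves $B_1$, and $B_1$ is not the whole alphabet. So $c_L(m)<c_G(m)$ for $m\ge1$, and the induction hypothesis applies to $L$ and $L_0$. It provides a nested group $H\le L_0$ of bounded width and some shape $(h',s')$. A nested group equals its commutator subgroup, so~\eqref{eq:contains} gives $N\ge H\wr\Alt(t)$.

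The product of these groups over all $Y$, with the trivial group on the fixed points of $G^0$, is a nested subgroup of $N$ of bounded width. Take the $Y$ that determines its shape $(h'+1,s')$. By induction, $L$ preserves a tree on a subset of $B_1$. The translates of this tree under $G$, one in each translate of $B_1$, form a $G$-invariant tree with one more level. Its root has at least $t$ children, as required.

If there is no set $Y$, the alphabet has bounded size, which we may take to be a constant $s$, and the lemma holds with $(0,s)$. This also covers the base of the induction.
\end{proof}

\begin{Lemma}\label{lem:structure}
If $c_\cG$ is subquadratic and $\cG$ has type $(h,s)$, there is a $w$ such that every $G\in\cG$ contains a nested group of width at most $w$ and shape at most $(h,s)$.
\end{Lemma}
\begin{proof}
Otherwise, for every $\nu$ take $G_\nu\in\cG$ that fails for $w=\nu$, and apply Lemma~\ref{lem:key} with $N_\nu=G_\nu$. Along a subsequence we obtain nested subgroups of bounded width, whose shape is reached by $\cG$ and hence is at most $(h,s)$. This contradicts the choice of $G_\nu$.
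\end{proof}

\subsection{Estimation under nested groups}
The estimator follows the recursive definition of a nested group. For $U\sim\Bin(n,a)$, the identity $a\Pr(U=j)=\frac{j+1}{n+1}\Pr(\Bin(n+1,a)=j+1)$ implies that for integers $\lambda\ge1$,
\begin{equation}\label{eq:binomial}
a\,\EE\frac1{U+1}\le\frac1{n+1},\qquad
a\Pr(U<\lambda)\le\frac\lambda{n+1},\qquad
a^2\Pr(U<\lambda)\le\frac{\lambda(\lambda+1)}{(n+1)^2}.
\end{equation}
By the first bound and Jensen's inequality, the add-one estimator over $k$ symbols has loss at most $k/(n+1)$.

\begin{Lemma}\label{lem:product}
For groups $G_1,\ldots,G_w$ on disjoint alphabets,
\[
(n+1)\,\nat_n(G_1\times\cdots\times G_w)\le w+\sum_{j=1}^w\max_{m\le n}\,(m+1)\,\nat_m(G_j).
\]
\end{Lemma}
\begin{proof}
Estimate the probabilities $p_j$ of the $w$ alphabets by add-one. Within alphabet $j$, apply an optimal estimator to the $n_j$ samples that fall there. By the chain rule, the regret is at most $w/(n+1)+\sum_jp_j\,\EE\,\nat_{n_j}(G_j)$. Now use~\eqref{eq:binomial}.
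\end{proof}

Consider next $H\wr\Alt(t)$, and let $y_i$ be the count vector of row $i$. The \emph{label} of a symbol $(i,x)$ is the $H$-orbit of the pair $(y_i,x)$. Two rows are \emph{twins} if their count vectors lie in the same $H$-orbit. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Symbols with the same label are in the same class, unless they lie in two different rows that form the only pair of twins.
\end{itemize}
Within one row this is immediate. For two rows, an exchange of the rows preserves $y$ and maps one symbol to the other, but it is odd. A second pair of twins corrects the parity: exchange that pair too if it is disjoint from the first, and otherwise cycle the three rows.

Let $f_\lambda(H)$ be the number of $H$-orbits of count vectors with total at most $\lambda$. The next estimator handles frequent rows one at a time, and pools the rare rows by a Good-Turing rule.

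\begin{Lemma}\label{lem:wreath}
There is an absolute constant $C$ such that for all $H$, $t\ge5$, and integers $n,\lambda\ge1$,
\[
\nat_n(H\wr\Alt(t))\le\sup_{m\ge\lambda}\nat_m(H)+\frac1\lambda+\frac{C\lambda^3f_\lambda(H)}{\sqrt n}.
\]
\end{Lemma}
\begin{proof}
Let row $i$ have probability $p_i$ and contain $n_i$ samples. Call it \emph{heavy} if $n_i\ge\lambda$ and \emph{light} otherwise. At most $\lambda f_\lambda(H)$ labels are possible in light rows, since $(y_i,x)$ can be viewed as a multiset of at most $\lambda$ symbols with one of them marked. For each such label $\tau$, let $S(\tau)$ be the combined probability of the symbols labeled $\tau$, and let
\[
\hat S(\tau)=\frac1n\,\#\{j:X_j\text{ has label $\tau$ in the sample with the $j$th draw removed}\}.
\]
Spread weight $\hat S(\tau)+n^{-1/2}$ evenly over the symbols labeled $\tau$, if there are any. Give each heavy row weight $n_i/n$, and divide it by an optimal estimator for $H$ applied to the samples in that row. Then normalize.

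Let $\ell(a,b)=a\log(a/b)-a+b$, so that $0\le\ell(a,b)\le(a-b)^2/b$. Since $\log z\le z-1$, the KL loss is at most $\sum_x\ell(p(x),\hat q(x))$, where $\hat q$ denotes the weights before normalization. Let $\Pi$ partition the light symbols by label, and each heavy row into its classes under $H$. Given $n_i$, the samples in row $i$ are independent draws from its conditional distribution. The chain rule therefore bounds $r_n(q,p)-\EE\,\KL p{p_\Pi}$ by
\begin{equation}\label{eq:three}
\sup_{m\ge\lambda}\nat_m(H)
+\sum_i\EE\bigl[\ell(p_i,n_i/n)\,\mathbf 1_{n_i\ge\lambda}\bigr]
+\sum_\tau\EE\,\ell\bigl(S(\tau),\hat S(\tau)+n^{-1/2}\bigr).
\end{equation}
The middle term is at most $\sum_i\EE(n_i-np_i)^2/(n\lambda)\le1/\lambda$.

For the last term, let $S'(\tau)$ be the combined probability defined from the first $n-1$ draws. Then $\EE\hat S(\tau)=\EE S'(\tau)$. The last draw changes the labels in its own row only, and matters only if that row was light. By~\eqref{eq:binomial},
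\[
\EE\bigl(S(\tau)-S'(\tau)\bigr)^2\le\sum_ip_i^3\Pr\bigl(\Bin(n-1,p_i)<\lambda\bigr)\le\frac{\lambda(\lambda+1)}{n^2}.
\]
This bounds the difference of the means of $S(\tau)$ and $\hat S(\tau)$. By the Efron-Stein inequality, it also shows that $S(\tau)$ has variance $O(\lambda^2/n)$. Changing one draw changes $\hat S(\tau)$ by at most $(2\lambda+1)/n$, so $\hat S(\tau)$ too has variance $O(\lambda^2/n)$. Hence $\EE(S(\tau)-\hat S(\tau))^2=O(\lambda^2/n)$, and each label contributes $O(\lambda^2/\sqrt n)$ to~\eqref{eq:three}.

It remains to compare $p_\Pi$ with the oracle. By $(*)$, $\Pi$ refines the classes unless two light rows form the only pair of twins. In that case we obtain a refinement by splitting each part in these rows into two equal halves, one per row. This at most doubles the averaged probabilities, so
\[
\KL p{p_\Pi}\le\KL p{\bar p_y}+(2\log2)\max_{i\text{ light}}p_i.
\]
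By~\eqref{eq:binomial}, the expected maximum is at most $\bigl(\sum_ip_i^2\Pr(n_i<\lambda)\bigr)^{1/2}\le\sqrt{\lambda/n}$.
\end{proof}

To apply the lemma we count orbits. Let $1_s$ be the trivial group on $s$ symbols. In a sample of size $n$ from $[t]\times[s]$, at most $n/T$ rows have a count of $T$ or more. Thus for every integer $T\ge1$,
\begin{equation}\label{eq:distinct}
\#\{\text{distinct row count vectors}\}\le T^s+n/T.
\end{equation}

\begin{Lemma}\label{lem:count}
A nested group $H$ of depth at most $h$ and width at most $w$ satisfies $c_H(m)\le C(m+1)$ and $f_\lambda(H)\le(C\lambda)^\lambda$, where $C=C(h,w)$. If its shape is $(1,s)$, then $\log f_\lambda(H)\le C\lambda^{s/(s+1)}\log(\lambda+1)$.
\end{Lemma}
\begin{proof}
In a factor $H'\wr\Alt(t)$, a row with $m_i\ge1$ fixed symbols contributes at most $c_{H'}(m_i)$ orbits. All the other rows together contribute at most $2c_{H'}(0)$. The first bound follows by induction. The second follows because there are at most $c_H(0)\cdots c_H(j-1)$ orbits on sequences of length $j$.

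For the last bound, an orbit of count vectors under $1_{s'}\wr\Sym(t)$, where $s'\le s$, is specified by the distinct nonzero row vectors and their multiplicities. By~\eqref{eq:distinct}, this takes $O(\lambda^{s/(s+1)})$ integers between $0$ and $\lambda$. Passing to $\Alt(t)$ at most doubles the number of orbits. There are at most $w$ such factors, and the trivial factor has at most $(\lambda+1)^w$ count vectors.
\end{proof}

These three lemmas already give vanishing regret. For the sharp exponent we also use the main theorem of~\cite{OS}, which rests on~\cite{AJOS}: there is a constant $C$ such that for all $k$ and $n$,
\begin{equation}\label{eq:os}
\nat_n(\Sym(k))\le\frac{\Lambda_n}{\sqrt{n+1}},\qquad\text{where }\Lambda_n=C\log^C(n+2).
\end{equation}

\begin{Lemma}\label{lem:depthone}
For fixed $s$ and uniformly in $t$, $\ \nat_n(1_s\wr\Alt(t))=O\bigl(\Lambda_n\,n^{-1/(s+1)}\bigr)$.
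\end{Lemma}
\begin{proof}
Let $T=\lceil n^{1/(s+1)}\rceil$. If $t\le T^s+n/T+1$, add-one suffices. Otherwise~\eqref{eq:distinct} shows that there are always two pairs of twins. By $(*)$, symbols in the same column whose rows have the same counts are then in the same class.

Estimate the column probabilities $p_j$ by add-one. For column $j$, condition on the samples outside it, which leaves $n_j$ independent samples inside. Divide the column into cells as follows. A symbol whose row has a count of at least $T$ in another column forms a cell by itself. The remaining symbols are grouped by the counts of their rows in the other columns, into at most $T^{s-1}$ cells. Estimate the conditional probabilities $a_1,a_2,\ldots$ of the cells by add-one, and use the estimator of~\eqref{eq:os} within each grouped cell.

Symbols with the same cell and count are in the same class. So the conditional regret in column $j$ is at most
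\[
\frac{T^{s-1}+n/T}{n_j+1}+\sum_{i\text{ grouped}}a_i\,\EE\frac{\Lambda_n}{\sqrt{\Bin(n_j,a_i)+1}}
\le\frac{T^{s-1}+n/T}{n_j+1}+\Lambda_n\sqrt{\frac{T^{s-1}}{n_j+1}},
\]
by~\eqref{eq:binomial} and the Cauchy-Schwarz inequality. Multiplying by $p_j$, taking expectations, and summing over $j$ gives a regret of $O\bigl(T^{s-1}/n+1/T+\Lambda_n\sqrt{T^{s-1}/n}\bigr)$, as claimed.
\end{proof}

\begin{Lemma}\label{lem:upper}
Let $h\ge1$. Uniformly over nested groups of width at most $w$ and shape at most $(h,s)$, $\ \nat_n\le\rho_{h,s}(n)^{1-o(1)}$.
\end{Lemma}
\begin{proof}
We use induction on the depth. Giving all classes equal probability shows that $\nat_m(G)\le\log c_G(m)$, so the regrets for any fixed $m$ are uniformly bounded. For each $0<\epsilon<1$, the function $m\rho_{h,s}(m)^{1-\epsilon}$ eventually increases to infinity, and smaller shapes have faster rates. By Lemma~\ref{lem:product}, it therefore suffices to consider a factor $H\wr\Alt(t)$ in which $H$ has shape $(h-1,s)$.

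For $h=1$ this is Lemma~\ref{lem:depthone}. Otherwise apply Lemma~\ref{lem:wreath} with
\[
\lambda=\Bigl\lceil\frac{(\log n)^{(s+1)/s}}{(\log\log n)^3}\Bigr\rceil\ \text{ for }h=2,
\qquad
\lambda=\bigl\lceil\sqrt{\log n}\,\bigr\rceil\ \text{ for }h\ge3.
\]
In both cases Lemma~\ref{lem:count} gives $f_\lambda(H)=n^{o(1)}$. The regret is at most
\[
\rho_{h-1,s}(\lambda)^{1-o(1)}+\frac1\lambda+n^{-1/2+o(1)}=\rho_{h,s}(n)^{1-o(1)}.\qedhere
\]
\end{proof}

\subsection{Combining the bounds}
\begin{Theorem}\label{thm:main}
For every family $\cG$ of finite permutation groups, conditions (a)--(d) of Section~\ref{sec:results} are equivalent. If they fail, then
\[
\limsup_{n\to\infty}\frac{\nat_n(\cG)}{\log n}\ge\limsup_{n\to\infty}\frac{\orb_n(\cG)}{\log n}\ge1.
\]
\end{Theorem}
\begin{proof}
Clearly (a) implies (b). Each of (b) and (c) makes $c_\cG$ subquadratic, the former by Lemma~\ref{lem:log}. Lemma~\ref{lem:structure} then gives (d). Finally, (d) implies (c) by Lemma~\ref{lem:count}, and implies (a) by Lemma~\ref{lem:upper}, monotonicity in the group, and~\eqref{eq:info}. The last assertion is the negation of (b) together with~\eqref{eq:info}.
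\end{proof}

The statement about primitive groups in Section~\ref{sec:results} follows from this theorem and Lemma~\ref{lem:sections}.

\begin{Theorem}\label{thm:rates}
Let $\cG$ satisfy (a)--(d) and have type $(h,s)$. If $h=0$, both regrets are $O(1/n)$. If $h\ge1$,
\[
\Omega\bigl(\rho_{h,s}(n)^2\bigr)\le\orb_n(\cG)\le\nat_n(\cG)=\rho_{h,s}(n)^{1+o(1)}.
\]
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:structure}, the groups contain nested groups of bounded width and shape at most $(h,s)$. If $h=0$, the alphabets have at most $s$ symbols and add-one suffices. Otherwise Lemma~\ref{lem:upper} gives the upper bound and Lemma~\ref{lem:lower} gives the lower bounds.
\end{proof}

We end with a family that attains the constant in Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:bigram}
For vocabulary relabeling of bigrams, over all vocabulary sizes, both regrets are $(1+o(1))\log n$.
\end{Theorem}
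\begin{proof}
Take $k=\lfloor n/\log n\rfloor$. By~\eqref{eq:oracle} with $m=0$, the first oracle has loss at most $(\log k!)/(n+1)\le1$ for every $p$. By~\eqref{eq:paninski}, $\orb_n\ge r_n(\Delta_{k^2})-1=(1-o(1))\log n$.

For the upper bound, let $k$ be arbitrary and let $V$ be the set of at most $2n$ observed words. Let $\Pi$ be the orbit partition of the subgroup fixing these words. It refines the classes, and consists of the singletons in $V^2$ and at most $4n+2$ other parts. Give weight $1/3$ to the empirical distribution and $1/3$ to the uniform distribution over $V^2$. Divide the remaining third equally among the other parts, uniformly within each, or place it arbitrarily if there are none.

Outside $V^2$, we have $p_\Pi(x)/q(x)\le12n+6$. Inside $V^2$, we have $q(x)\ge(y(x)+1)/(12n^2)$, and so
\[
\log\frac{p_\Pi(x)}{q(x)}\le\log(12n)+\frac{np(x)}{y(x)+1}.
\]
By~\eqref{eq:binomial}, $\nat_n\le\log(12n+6)+1$.
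\end{proof}

\end{document}
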